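\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cV{{\mathcal V}}
\newcommand\tN{\widetilde{\mathcal N}}
\newcommand\fC{{\mathbf C}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frm{{\mathfrak m}}
\newcommand\ve{\varepsilon}
\newcommand\Const{C_\sharp}
\newcommand\Leb{\operatorname{Leb}}

\begin{document}
\title[An elementary proof]{Statistical properties of two-dimensional partially hyperbolic systems: an elementary proof}
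\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castorrini and Liverani proved that a partially hyperbolic endomorphism of the two-torus with sufficiently transversal unstable cones has finitely many physical measures, that their densities lie in a Sobolev space, and that the mixing ones mix exponentially. We give a short proof, under weaker hypotheses. It takes place in the ordinary Sobolev space, and its main estimate uses only the chain rule, Plancherel's identity and the Cauchy--Schwarz inequality. As an illustration we recover their theorem on fast-slow systems, and we lower the bound on the $\cH^1$ norm of the densities from $\ve^{-\beta}$, $\beta>13/2$, to $\ve^{-3/2}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Physical measures of partially hyperbolic systems are fairly well understood when the central direction is mostly contracting or mostly expanding \cite{BV,ABV}. For surface endomorphisms, Tsujii \cite{T05} showed that transversality between the images of the unstable cone can replace such information. Transversality also gives regular densities and rates of mixing for skew products and suspensions \cite{AGT,T08,F,BE}.

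Castorrini and Liverani \cite{CL} obtained these conclusions, under an explicit condition, for an open class of $\cC^r$ maps that need not be skew products. Their proof, which builds on \cite{AGT,GL}, is long. It couples the Sobolev norm with norms defined by integration along central curves. This requires control of the high derivatives of all the preimages of such curves, distortion bounds along them, and a decomposition of Fourier space.

The closest alternative is Tsujii's theorem \cite{T22} that a \emph{virtually expanding} map has a quasi-compact transfer operator on a Sobolev space. It concerns $\cC^\infty$ maps. Its proof uses the product, adjoint and change of variables formulae for pseudodifferential operators, and G\aa rding's inequality for them. Castorrini and Fernando \cite{CF} have recently applied it to the systems of \cite{CL}, adding smoothness and a form of virtual expansion to the hypotheses.

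We prove the theorem of \cite{CL} with neither curves nor pseudodifferential operators. There are two steps.
\begin{enumerate}
\item The transversality condition of \cite{CL} already implies virtual expansion. To see this, sort the inverse branches by the time at which a given line leaves the unstable cone. The only distortion estimate needed is a bound on the gradient of the Jacobian.
\item Virtual expansion gives a Lasota--Yorke inequality on $\cH^s$, for integer $s$, as soon as the map is $\cC^{s+1}$. On a small disc the derivatives of the inverse branches are almost constant. Once they are frozen, the inequality is one application of Cauchy--Schwarz to Fourier transforms.
\end{enumerate}
The quantity $\cV_s$ used below, the inequality of step (2) for smooth maps, and the idea of applying Cauchy--Schwarz to the sum over branches are due to Tsujii \cite{T22}. He also remarks there that virtual expansion is closely related to transversality. Freezing coefficients is the classical device behind \cite{G}. Following a covector until it escapes is in the spirit of \cite{T08,F}, and the passage from quasi-compactness to physical measures is standard. What we add is the implication (1) and the elementary proof of (2) in finite smoothness. No result of \cite{CL} or \cite{T22} is used.

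{\bf Plan of the paper.} Sections \ref{sec:systems} and \ref{sec:results} present the systems and the results. Section \ref{sec:transfer} states the two steps precisely and deduces the main theorem from them. They are proved in sections \ref{sec:prelim} and \ref{sec:LY}, which completes the argument. The rest can be skipped by a reader interested only in the main theorem: section \ref{sec:fs} treats fast-slow systems, and Appendix \ref{app} concerns a misprinted constant in \cite{CL}.

\begin{Not}
We write $|\cdot|$ for Euclidean norms, $A^*$ for the transpose of $A$, and $e_1,e_2$ for the standard basis. The symbol $D^ju$ denotes the full tensor of derivatives of order $j$, and $\|u\|_{\cH^s}^2=\sum_{j\le s}\|D^ju\|_{L^2}^2$. The letter $\Const$ denotes a positive constant that may change from line to line. It may depend on the map and on fixed parameters, but not on points, vectors, test functions or the times $n,k$. References to \cite{CL} follow the numbering of the arXiv version.
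\end{Not}

\section{Partially hyperbolic systems}\label{sec:systems}
\subsection{SVPH systems}
Let $F:\bT^2\to\bT^2$ be a $\cC^r$ local diffeomorphism, and set
\[
\fC_u=\{v\in\bR^2: |v_2|\le\chi_u|v_1|\},\qquad \fC_c=\{v\in\bR^2:|v_1|\le\chi_c|v_2|\}.
\]
In \cite{CL}, $F$ is called \emph{strongly dominated vertical partially hyperbolic} (SVPH) if $r\ge4$ and five hypotheses hold. The one that matters here is the following.

\smallskip
({\bf H1}) There are $\chi_u,\iota_\star\in(0,1)$, $\chi_c\in(0,1]$, $C_\star\ge1$ and $0<\mu_-<1<\mu_+<\lambda_-\le\lambda_+$ such that $DF$ maps $\fC_u$ into $\{|v_2|\le\iota_\star\chi_u|v_1|\}$, $(DF)^{-1}$ maps $\fC_c$ into $\{|v_1|\le\iota_\star\chi_c|v_2|\}$, and, for all $z$ and $n$,
\begin{align*}
C_\star^{-1}\lambda_-^n|v|&\le|D_zF^nv|\le C_\star\lambda_+^n|v|&&\text{if }v\notin\fC_c,\\
C_\star^{-1}\mu_-^n|v|&\le|(D_zF^n)^{-1}v|\le C_\star\mu_+^n|v|&&\text{if }v\in\fC_c.
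\end{align*}

Put $\mu=\max\{\mu_+,\mu_-^{-1}\}$ and $\zeta_r=6(r+1)!$. The other four hypotheses are:
({\bf H0}) $F$ preserves orientation;
({\bf H2}) the preimage of a closed curve of class $(0,1)$ tangent to $\fC_c$ is a union of such curves;
({\bf H3}) $\mu^{\zeta_r}<\lambda_-$;
({\bf H4}) writing $F=(f,\theta+\omega)$, one has $\partial_xf>\max\{2(1+\|\partial_x\omega\|_\infty),|\partial_\theta f|\}$.
We need much less.

\begin{defn}\label{def:dom}
A $\cC^2$ local diffeomorphism $F$ of $\bT^2$ is \emph{dominated} if there are $\chi_u>0$, $\iota_\star\in(0,1)$ and $1<\mu_+<\lambda_-$ such that, for all $z$ and $n\ge0$,
\begin{itemize}
\item[({\bf D1})] $D_zF\fC_u\subset\fC_u':=\{|v_2|\le\iota_\star\chi_u|v_1|\}$;
\item[({\bf D2})] $|D_zF^ne_1|\ge\Const^{-1}\lambda_-^n$;
\item[({\bf D3})] $\|(D_zF^n)^{-1}\|\le\Const\mu_+^n$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:dom}
Every SVPH is dominated, with the same $\chi_u,\iota_\star,\mu_+,\lambda_-$.
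\end{lem}
\begin{proof}
({\bf D1}) and ({\bf D2}) are part of ({\bf H1}). The unit vector $w=D_zF^ne_1/|D_zF^ne_1|$ lies in $\fC_u$, so its angle with the vertical line is at least $\pi/4$. Since $|(D_zF^n)^{-1}w|\le C_\star\lambda_-^{-n}$ and $|(D_zF^n)^{-1}e_2|\le C_\star\mu_+^n$, ({\bf D3}) follows.
\end{proof}

\subsection{Fast-slow systems}
Let $r\ge2$, let $f\in\cC^r(\bT^2,\bT)$ satisfy $\partial_xf\ge\lambda>1$, and let $\omega\in\cC^r(\bT^2,\bR)$. Set
\[
F_\ve(x,\theta)=(f(x,\theta),\theta+\ve\omega(x,\theta)).
\]
This class contains the fast-slow systems of \cite{CL}. The function $\omega$ is \emph{$x$-constant} if there are $\theta\in\bT$, $\Phi\in\cC^0(\bT,\bR)$ and $c\in\bR$ with $\omega(\cdot,\theta)=\Phi\circ f(\cdot,\theta)-\Phi+c$.

\section{Main results}\label{sec:results}
\subsection{SVPH systems}
The basin $B(\frm)$ of an invariant probability $\frm$ is the set of points $p$ such that $\frac1n\sum_{k<n}\delta_{F^kp}\to\frm$ weakly. The measure is \emph{physical} if $\Leb(B(\frm))>0$. Transversality is measured by
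\[
\tN_F(n)=\sup_{y,L}\sum_{\substack{z\in F^{-n}(y)\\ L\subset D_zF^n\fC_u}}|\det D_zF^n|^{-1},
\]
where $y\in\bT^2$ and $L$ is a line through the origin. Note that $\tN_F(0)=1$ and $\tN_F(n)>0$.

\begin{thm}\label{thm:main}
Let $F\in\cC^r(\bT^2,\bT^2)$ be dominated, and let $1\le s\le r-1$ be an integer. Assume that
\begin{equation}\label{eq:T}
\tN_F(m)\,\mu_+^{2sm}<1\qquad\text{for some }m\ge1.
\end{equation}
\begin{itemize}
\item[(a)] $F$ has finitely many physical measures, and their basins cover Lebesgue almost all of $\bT^2$. They are ergodic and absolutely continuous, hence SRB,\footnote{As in \cite{CL}, the SRB property is a consequence of absolute continuity. For $\cC^2$ local diffeomorphisms, an absolutely continuous invariant measure satisfies Pesin's entropy formula \cite{Liu}, and that formula is equivalent to the SRB property \cite{QZ}.} with densities in $\cH^s$.
\item[(b)] If a physical measure $\frm$ is mixing, then for each $\gamma\in(0,1)$ there are $C,\nu>0$ such that, for all $\phi\in\cC^\gamma$, all bounded measurable $\varphi$ and all $n$,
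\[
|\frm(\phi\cdot\varphi\circ F^n)-\frm(\phi)\frm(\varphi)|\le C\|\phi\|_{\cC^\gamma}\|\varphi\|_\infty e^{-\nu n}.
\]
\end{itemize}
\end{thm}

Under \eqref{eq:T} we set
\begin{equation}\label{eq:rho}
\rho=\max\big\{\tN_F(m)^{1/(2m)}\mu_+^s,\ \mu_+\lambda_-^{-s}\big\}<1.
\end{equation}

\begin{oss}\label{rmk:CL}
Theorem \ref{thm:main} contains \cite[Theorem 3.1]{CL}. There $F$ is an SVPH and, for some integers $n_1$ and $1\le s\le r-1$,
\begin{equation}\label{eq:CL}
\max\Big\{\mu^{\zeta_s}\lambda_-^{-1},\ \sqrt{\tN_F(\lceil\alpha n_1\rceil)\,\mu^{\alpha_sn_1+\beta_s\overline m_{\chi_u}}}\Big\}<\nu_0<1.
\end{equation}
Here $\alpha=\log(\lambda_-\mu^{-2})/\log\lambda_+\in(0,1)$, $\alpha_s=2(2+s-\alpha)$, $\beta_s=2(s+2)$, and $\overline m_{\chi_u}\ge0$ is a constant whose value is irrelevant for us. Take $m=\lceil\alpha n_1\rceil$, so that $1\le m\le n_1$. Since $\alpha_s>2s$ and $\mu\ge\mu_+>1$, we get $\tN_F(m)\mu_+^{2sm}<\nu_0^2$ and $\mu_+\lambda_-^{-s}<\nu_0$. Thus \eqref{eq:T} holds, and $\rho<\nu_0^{1/n_1}$.
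\end{oss}

\subsection{Fast-slow systems}
\begin{thm}\label{thm:fs}
If $\omega$ is not $x$-constant, there are $\ve_*,C>0$ such that, for $0<\ve<\ve_*$ and every integer $1\le s\le r-1$, conclusions (a) and (b) hold for $F_\ve$. Moreover, the density $h$ of any physical measure satisfies $\|h\|_{\cH^s}\le C\ve^{-s-1/2}$.
\end{thm}
This contains \cite[Theorem 3.3]{CL} and improves the $\cH^1$ bound in \cite[Theorem 3.4]{CL}. We do not revisit the other quantitative results of \cite{CL} on fast-slow systems.

\section{Transfer operators}\label{sec:transfer}
For a local diffeomorphism $T$ of $\bT^2$ define
\[
\cL_Tu(y)=\sum_{z\in T^{-1}(y)}\frac{u(z)}{|\det D_zT|},\qquad
\cV_s(T)=\sup_{y\in\bT^2,\ |\xi|=1}\ \sum_{z\in T^{-1}(y)}\frac{1}{|\det D_zT|\,|(D_zT)^*\xi|^{2s}}.
\]
Changing variables gives $\int\varphi\,\cL_Tu=\int\varphi\circ T\cdot u$. Hence $\cL_T$ preserves integrals and does not increase the $L^1$ norm. The number $\cV_s(T)$ is called $B^{2s}(T)$ in \cite{T22}, and virtual expansion means that
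\[
\rho_s(F):=\inf_{n\ge1}\cV_s(F^n)^{1/(2n)}<1.
\]
The two steps of the introduction are the next two statements, proved in sections \ref{sec:prelim} and \ref{sec:LY} respectively.

\begin{prop}\label{prop:VE}
If $F$ is dominated and satisfies \eqref{eq:T}, then $\cV_s(F^n)\le\Const(n+1)\rho^{2n}$ for all $n$. In particular, $\rho_s(F)\le\rho$.
\end{prop}

\begin{thm}\label{thm:qc}
Let $s\ge1$ be an integer and let $F$ be a $\cC^{s+1}$ local diffeomorphism of $\bT^2$ with $\rho_s(F)<1$. Then $\cL_F$ is bounded on $\cH^s$, its spectral radius is one, and its essential spectral radius is at most $\rho_s(F)$. Its eigenvalues of modulus one have no Jordan blocks.
\end{thm}

With Lemma \ref{lem:dom} and Remark \ref{rmk:CL}, these give the operator theorem of \cite{CL}, with $\cH^s$ itself as the Banach space.

\begin{cor}\label{cor:CL}
If $F$ is an SVPH satisfying \eqref{eq:CL}, then $\cL_F$ is quasi-compact on $\cH^s$, with spectral radius one and essential spectral radius smaller than $\nu_0^{1/n_1}$.
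\end{cor}

\begin{oss}
The statement of \cite[Theorem 4.4]{CL} has $\nu_0$ in place of $\nu_0^{1/n_1}$. This appears to be a misprint. The bound proved there (Theorem 9.1 and Corollary 9.2) tends to $\nu_0^{1/n_1}$, and Appendix \ref{app} shows that the bound $\nu_0$ is false in general.
\end{oss}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:main}]
Write $\cL=\cL_F$. By Proposition \ref{prop:VE} and Theorem \ref{thm:qc}, on $\cH^s$ we have
\[
\cL^n=\sum_je^{in\vartheta_j}\Pi_j+Q^n\quad(n\ge1),\qquad \|Q^n\|\le\Const\sigma^n,\qquad
\Pi_j=\lim_{n\to\infty}\frac1n\sum_{k<n}e^{-ik\vartheta_j}\cL^k,
\]
with $\sigma\in(0,1)$ and finitely many projectors $\Pi_j$ of finite rank. In particular, for $u\in\cH^s$ the averages $\frac1n\sum_{k<n}\cL^ku$ converge to an element of the finite dimensional space $V=\{h\in\cH^s:\cL h=h\}$.

(a) Any $g\in L^1$ with $\cL g=g$ belongs to $V$. Indeed, for $u\in\cH^s$ the averages of $u$ stay within $L^1$ distance $\|g-u\|_{L^1}$ of $g$, and this distance can be made arbitrarily small.

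Let $h_*\in V$ be the limit of the averages of the function $1$. Then $\frm_*=h_*\Leb$ is an invariant probability. If $F^{-1}A=A$, then $\cL(\mathbf 1_Ah_*)=\mathbf 1_Ah_*$, so $\mathbf 1_Ah_*\in V$. Hence there are at most $\dim V$ disjoint invariant sets of positive $\frm_*$ measure. Take such a family $A_1,\dots,A_N$ with $N$ maximal. By maximality, it covers $\frm_*$-almost everything and the normalized restrictions $\frm_i$ of $\frm_*$ to the $A_i$ are ergodic. Their densities lie in $V\subset\cH^s$.

Birkhoff's theorem gives $\frm_i(B(\frm_i))=1$, so each $\frm_i$ is physical. The set $B=\bigcup_iB(\frm_i)$ satisfies $F^{-1}B=B$, whence $\Leb(B)=\int_B\cL^k1$ for all $k$. Averaging in $k$ yields $\Leb(B)=\frm_*(B)=1$. Thus there are no other physical measures.

(b) Let $\frm=h\Leb$ be mixing. For $\phi\in\cC^s$ put $g=(\phi-\frm(\phi))h\in\cH^s$. The correlation equals $\int\varphi\,\cL^ng$, and by mixing it tends to zero for every bounded $\varphi$. The formula for $\Pi_j$ then gives $\Pi_jg=0$ for all $j$. So the correlation is at most $\Const\sigma^n\|\phi\|_{\cC^s}\|\varphi\|_\infty$. For $\phi\in\cC^\gamma$, mollifying at scale $\delta\le1$ gives the bound $\Const(\delta^\gamma+\sigma^n\delta^{-s})\|\phi\|_{\cC^\gamma}\|\varphi\|_\infty$. Choose $\delta=\sigma^{n/(s+\gamma)}$.
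\end{proof}

\section{Preliminary estimates}\label{sec:prelim}
In this section $F$ is dominated and $\cL=\cL_F$.
\subsection{Distortion}
\begin{lem}\label{lem:dist}
For all $n\ge0$, $\|\cL^n1\|_\infty\le\Const\mu_+^{2n}$.
\end{lem}
\begin{proof}
If $\frh$ is a local inverse branch of $F^n$, then
\[
\log|\det D\frh|=-\sum_{k=1}^n(\log|\det DF|)\circ F^{n-k}\circ\frh .
\]
Here $F^{n-k}\circ\frh$ is an inverse branch of $F^k$. So, by ({\bf D3}), the gradient of this sum has norm at most $\Const\mu_+^n$. Since $\cL^n1=\sum_\frh|\det D\frh|$, we get $|\nabla\cL^n1|\le\Const\mu_+^n\cL^n1$. Hence $\cL^n1\ge\Const^{-1}\|\cL^n1\|_\infty$ on the disc of radius $\mu_+^{-n}/2$ about a maximum point. The claim follows from $\int\cL^n1=1$.
\end{proof}

\subsection{Transversality}
As observed in \cite[Proposition 7.2]{CL}, $\tN_F(j+k)\le\tN_F(j)\tN_F(k)$. Indeed, suppose that $L\subset D_zF^{j+k}\fC_u$ and let $w=F^kz$. Then $L\subset D_wF^j\fC_u$ by ({\bf D1}), and $(D_wF^j)^{-1}L\subset D_zF^k\fC_u$. Summing first over $z\in F^{-k}(w)$ and then over $w$ gives the inequality. Consequently
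\begin{equation}\label{eq:sub}
\tN_F(k)\le\Const\,\tN_F(m)^{k/m}\qquad\text{for all }k\ge0.
\end{equation}

\begin{proof}[\bfseries Proof of Proposition \ref{prop:VE}]
Fix $y$ and a unit vector $\xi$, and let $L=\xi^\perp$. For $z\in F^{-n}(y)$ and $0\le k\le n$ put
\[
z_k=F^{n-k}z\in F^{-k}(y),\qquad \xi_k=(D_{z_k}F^k)^*\xi .
\]
By ({\bf D3}), $|\xi_k|\ge\Const^{-1}\mu_+^{-k}$. Let $k(z)$ be the largest $k\le n$ with $L\subset D_{z_k}F^k\fC_u$, and let $k(z)=0$ if there is none. We claim that
\begin{equation}\label{eq:escape}
|\xi_n|\ge\Const^{-1}\mu_+^{-k}\lambda_-^{n-k},\qquad k=k(z).
\end{equation}
This is clear if $k=n$. Otherwise $\xi_{k+1}=(p,q)$ is orthogonal to no nonzero vector of $\fC_u$, that is, $|p|>\chi_u|q|$. So every $v\in\fC_u'$ satisfies
\[
|\langle\xi_{k+1},v\rangle|\ge(1-\iota_\star)|p||v_1|\ge\Const^{-1}|\xi_{k+1}||v|.
\]
Take $v=D_zF^{n-k-1}e_1$, which lies in $\fC_u'$ by ({\bf D1}). Then $\langle\xi_{k+1},v\rangle=\langle\xi_n,e_1\rangle$, and ({\bf D2}) gives \eqref{eq:escape}.

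Next, the sum of $|\det D_zF^n|^{-1}$ over the $z$ with $k(z)=k$ is at most $\tN_F(k)\|\cL^{n-k}1\|_\infty$. To see this, sum first over $z\in F^{-(n-k)}(z_k)$ and then over $z_k$. By \eqref{eq:escape}, Lemma \ref{lem:dist} and \eqref{eq:sub},
\[
\sum_{z\in F^{-n}(y)}\frac1{|\det D_zF^n|\,|\xi_n|^{2s}}
\le\Const\sum_{k=0}^n\tN_F(k)\mu_+^{2sk}\big(\mu_+^2\lambda_-^{-2s}\big)^{n-k}\le\Const(n+1)\rho^{2n}.\qedhere
\]
\end{proof}

\section{The Lasota--Yorke inequality}\label{sec:LY}
\begin{prop}\label{prop:LY}
Let $s\ge1$ be an integer, let $T$ be a $\cC^{s+1}$ local diffeomorphism of $\bT^2$, and let $\kappa>1$. There is $C>0$ such that, for all $u\in\cH^s$,
\[
\|\cL_Tu\|_{\cH^s}\le\kappa\,\cV_s(T)^{1/2}\|u\|_{\cH^s}+C\|u\|_{\cH^{s-1}}.
\]
\end{prop}
\begin{proof}
Here $\Const$ may depend on $T$ and $\kappa$. By the chain rule and a change of variables, $\cL_T$ is bounded on $\cH^{s-1}$ and on $\cH^s$, so we may take $u$ smooth.

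Let $U$ be a small disc with center $a$, and let $\frh$ run over the inverse branches of $T$ on $U$. Put $J_\frh=|\det D\frh|$ and $A_\frh=(D_a\frh)^{-1}=D_{\frh(a)}T$. By uniform continuity we can fix the radius so that, for every center $a$,
\begin{equation}\label{eq:freeze}
\frac{J_\frh(y)}{J_\frh(a)}\,\|D_y\frh\,A_\frh\|^{2s}\le\kappa^2\qquad\text{for all }y\in U.
\end{equation}
Choose finitely many smooth real functions $\psi$, each supported in such a disc, with $\sum\psi^2=1$.

Fix $\psi$ and regard its disc as a subset of $\bR^2$. Then
\[
\psi\,\cL_Tu=\sum_\frh v_\frh,\qquad v_\frh=\psi\,J_\frh\cdot u\circ\frh\in\cC^s_c(\bR^2).
\]
Take Fourier transforms. For $\xi\neq0$, the Cauchy--Schwarz inequality gives
\[
|\xi|^{2s}\Big|\sum_\frh\hat v_\frh(\xi)\Big|^2\le
\bigg(\sum_\frh\frac{J_\frh(a)|\xi|^{2s}}{|A_\frh^*\xi|^{2s}}\bigg)
\sum_\frh\frac{|A_\frh^*\xi|^{2s}}{J_\frh(a)}\,|\hat v_\frh(\xi)|^2 .
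\]
The bracket is at most $\cV_s(T)$, by definition. Since $|\xi^{\otimes s}|=|\xi|^s$, integrating in $\xi$ and using Plancherel's identity yields
\begin{equation}\label{eq:planch}
\|D^s(\psi\,\cL_Tu)\|_{L^2}^2\le\cV_s(T)\sum_\frh J_\frh(a)^{-1}\big\|(A_\frh^*)^{\otimes s}D^sv_\frh\big\|_{L^2}^2 .
\end{equation}

By the Leibniz and chain rules,
\[
D^sv_\frh=\psi\,J_\frh\,(D\frh^*)^{\otimes s}(D^su)\circ\frh+R_\frh .
\]
The remainder $R_\frh$ is a combination of the $(D^ju)\circ\frh$ with $j<s$. Its coefficients are bounded because $\frh$ is $\cC^{s+1}$, so $\|R_\frh\|_{L^2}\le\Const\|u\|_{\cH^{s-1}(\frh(U))}$. By \eqref{eq:freeze} we have, pointwise,
\[
J_\frh(a)^{-1/2}\big|(A_\frh^*)^{\otimes s}D^sv_\frh\big|\le\kappa\,|\psi|\,J_\frh^{1/2}\,|D^su|\circ\frh+\Const|R_\frh|.
\]
The squares of the main terms add up exactly:
\[
\sum_{\psi}\sum_\frh\int\psi^2J_\frh\,|D^su|^2\circ\frh=\int\cL_T(|D^su|^2)=\|D^su\|_{L^2}^2 .
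\]
Hence \eqref{eq:planch} and the triangle inequality in $\ell^2(L^2)$ give
\[
\Big(\sum_\psi\|D^s(\psi\,\cL_Tu)\|_{L^2}^2\Big)^{1/2}\le\kappa\,\cV_s(T)^{1/2}\|D^su\|_{L^2}+\Const\|u\|_{\cH^{s-1}}.
\]
Replacing $D^s(\psi\,\cL_Tu)$ by $\psi\,D^s\cL_Tu$ turns the left side into $\|D^s\cL_Tu\|_{L^2}$. The error is at most $\Const\|\cL_Tu\|_{\cH^{s-1}}\le\Const\|u\|_{\cH^{s-1}}$, and the same bound controls the lower derivatives of $\cL_Tu$.
\end{proof}

We use one classical fact \cite{N}. If $A$ is a bounded operator and $K$ has finite rank, then the essential spectral radius of $A$ is at most $\|A^n-K\|^{1/n}$, for any $n\ge1$. That is, outside the closed disc of this radius the spectrum of $A$ consists of isolated eigenvalues of finite algebraic multiplicity.

\begin{proof}[\bfseries Proof of Theorem \ref{thm:qc}]
Let $P_M$ be the orthogonal projection on the Fourier modes of frequency at most $M$. Then $\|(1-P_M)u\|_{\cH^{s-1}}\le M^{-1}\|u\|_{\cH^s}$. Proposition \ref{prop:LY} with $T=F^n$ gives, in the operator norm of $\cH^s$,
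\[
\|\cL_F^n-\cL_F^nP_M\|\le\kappa\,\cV_s(F^n)^{1/2}+C/M .
\]
Let $M\to\infty$, then $\kappa\to1$, and take the infimum over $n$. The essential spectral radius is thus at most $\rho_s(F)<1$.

It follows that the generalized eigenvectors with eigenvalues of modulus at least one span a finite dimensional space. On it the powers of $\cL_F$ are bounded, because $\cL_F$ does not increase the $L^1$ norm. So these eigenvalues have modulus one and no Jordan blocks. Finally, the spectral radius is not smaller than one, since $\int\cL_F^n1=1$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{The map \texorpdfstring{$F_\ve$}{F epsilon}}\label{sec:fs}
After the slow variable is rescaled, $F_\ve$ looks locally like a skew product. We treat skew products first. The next lemma is known in various forms (\cite{T08,BE} and \cite[Section 10]{CL}), and the normalization by the invariant density comes from there.

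\subsection{Skew products}
\begin{lem}\label{lem:skew}
Let $S(x,t)=(g(x),t+w(x))$ be $\cC^2$, with $g'\ge\lambda>1$. Assume that $w$ is not of the form $\Phi\circ g-\Phi+c$ with $\Phi\in\cC^0(\bT,\bR)$. Then $S$ is dominated, with $\lambda_-=\lambda$, any $\mu_+\in(1,\lambda)$ and any $\chi_u>\|w'\|_\infty/(\lambda-1)$. Moreover, $\tN_S(n)\to0$ exponentially.
\end{lem}
\begin{proof}
The derivative maps the slope $u$ to $(u+w')/g'$, which gives ({\bf D1}). Also
\begin{equation}\label{eq:DS}
DS^n=\begin{pmatrix}(g^n)'&0\\(g^n)'u_n&1\end{pmatrix},\qquad|u_n|\le\frac{\|w'\|_\infty}{\lambda-1},
\end{equation}
which gives ({\bf D2}) and shows that $(DS^n)^{-1}$ is bounded.

A slope $u$ at $x$ pulls back to the slope $g'(z)u-w'(z)$ at $z\in g^{-1}(x)$. By ({\bf D1}), a slope outside $I=[-\chi_u,\chi_u]$ stays outside $I$ under pull-back. We claim that no pair $(x,u)$ has all its pull-backs in $I$.

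Suppose that $(x,u)$ does. Lift $g$ to $G:\bR\to\bR$, with $G(t+1)=G(t)+d$ and $d\ge2$. The function $U=\sum_{k\ge1}(w\circ G^{-k})'$ is bounded and continuous on $\bR$, and
\begin{equation}\label{eq:U}
U=G'\cdot U\circ G-w'.
\end{equation}
For $j\in\bZ$, pull back both $u$ and $U(x+j)$ along the points $G^{-k}(x+j)$. Both sequences are bounded, while their difference is multiplied by at least $\lambda$ at each step. Hence $U(x+j)=u$. So the closed set $E=\{t:U(t+j)=U(t)\text{ for all }j\in\bZ\}$ contains $x+\bZ$. By \eqref{eq:U}, $G^{-1}E\subset E$. Thus $E$ is dense and $U$ is periodic. If $\Phi$ is a primitive of $U$, then $\Phi\circ G-\Phi-w$ is constant by \eqref{eq:U}. Comparing its values at $t$ and $t+1$ gives $(d-1)\int_0^1U=0$. So $\Phi$ is periodic, contrary to the hypothesis.

By the claim and the compactness of $\bT\times I$, there is $n_0$ such that every $(x,u)$ has a pull-back of length $n_0$ outside $I$. The map $g$ has a continuous positive invariant density $h$ \cite{KS}. The weights $h(z)/(h(x)(g^n)'(z))$, $z\in g^{-n}(x)$, are the $n$-step transition probabilities of a Markov chain on backward orbits. Each path of length $n_0$ has probability at least some $c>0$. Hence the slope remains in $I$ for $n$ steps with probability at most $(1-c)^{\lfloor n/n_0\rfloor}$, and $\tN_S(n)\le\Const(1-c)^{\lfloor n/n_0\rfloor}$.
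\end{proof}

\subsection{Proof of Theorem \ref{thm:fs}}
There are finitely many values of $s$, so we fix one. Let $S_\theta(x,t)=(f(x,\theta),t+\omega(x,\theta))$. By Lemma \ref{lem:skew}, $S_\theta$ satisfies \eqref{eq:T} if $\mu_+$ is close to one. So $\cV_s(S_\theta^n)\to0$ for each $\theta$, by Proposition \ref{prop:VE}. The chain rule gives $\cV_s(T\circ T')\le\cV_s(T)\cV_s(T')$, and $\cV_s(S_\theta^n)$ is continuous in $\theta$. Cover $\bT$ by finitely many open sets, on each of which $\cV_s(S_\theta^{n})<1/9$ for some $n$. A common multiple $\bar n$ of these integers satisfies $\max_\theta\cV_s(S_\theta^{\bar n})<1/9$.

The substitution $\theta=\ve t$ conjugates $F_\ve$ to $G_\ve(x,t)=(f(x,\ve t),t+\omega(x,\ve t))$ on the torus $M_\ve=\bT\times(\bR/\ve^{-1}\bZ)$. Its derivative is
\[
DG_\ve=\begin{pmatrix}\partial_xf&\ve\,\partial_\theta f\\ \partial_x\omega&1+\ve\,\partial_\theta\omega\end{pmatrix}(x,\theta).
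\]
Written in the variables $(x,\theta)$, the sum defining $\cV_s(G_\ve^{\bar n})$ is jointly continuous in $(\ve,y,\xi)$ down to $\ve=0$. There it becomes the sum defining $\cV_s(S_\theta^{\bar n})$. Hence $\cV_s(G_\ve^{\bar n})<1/9$ for small $\ve$. Undoing the substitution,
\[
\cV_s(F_\ve^{k\bar n})\le\ve^{-2s}\,\cV_s(G_\ve^{k\bar n})\le\ve^{-2s}9^{-k},\qquad\text{so}\qquad\rho_s(F_\ve)\le3^{-1/\bar n}.
\]
Theorem \ref{thm:qc} therefore applies, with a bound on the essential spectral radius that is uniform in $\ve$. Conclusions (a) and (b) follow, since their proof in section \ref{sec:transfer} uses nothing else.

For the last claim, run the proof of Proposition \ref{prop:LY} on $M_\ve$, with $T=G_\ve^{\bar n}$ and $\kappa=3/2$. The degree of $T$, its derivatives of orders $1,\dots,s+1$ and $(DT)^{-1}$ are bounded uniformly in $\ve$. So we can choose discs of a fixed radius with bounded overlap, and functions $\psi$ with bounded derivatives. All the error terms are local, so $C$ does not depend on $\ve$. The function $\tilde h(x,t)=h(x,\ve t)$ is fixed by $\cL_T$, whence
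\[
\|\tilde h\|_{\cH^s}\le\tfrac12\|\tilde h\|_{\cH^s}+C\|\tilde h\|_{\cH^{s-1}}.
\]
The torus $M_\ve$ has area $\ve^{-1}$ and $O(M^2\ve^{-1})$ Fourier modes of frequency at most $M\ge1$. Bounding these modes by the $L^1$ norm gives
\[
\|\tilde h\|_{\cH^{s-1}}\le M^{-1}\|\tilde h\|_{\cH^s}+C_M\|\tilde h\|_{L^1},
\]
with $C_M$ independent of $\ve$. Taking $M$ large, we obtain $\|\tilde h\|_{\cH^s}\le C'\|\tilde h\|_{L^1}=C'\ve^{-1}$. Finally, $\|h\|_{\cH^s(\bT^2)}\le\ve^{1/2-s}\|\tilde h\|_{\cH^s(M_\ve)}\le C'\ve^{-s-1/2}$. \qed

\appendix
\section{The constant \texorpdfstring{$\nu_0$}{nu0}}\label{app}
We show that $\nu_0^{1/n_1}$ cannot be replaced by $\nu_0$ in Corollary \ref{cor:CL}, even if $\cH^s$ is replaced by another Banach space $\cB$ with continuous inclusions $\cC^{r-1}\subset\cB\subset\cH^s$.

Take $r\ge4$, $s=r-1$ and $S(x,t)=(3x,t+w(x))$, with $w(x)=\frac1{100}\cos2\pi x$. Using \eqref{eq:DS}, one checks that $S$ is an SVPH with $\chi_u=1/2$, $\chi_c=1$, $\lambda_\pm=3$ and $\mu$ as close to one as we wish. Lemma \ref{lem:skew} applies, because $w$ takes different values at the fixed points $0$ and $1/2$ of $x\mapsto3x$. So \eqref{eq:CL} holds with $\nu_0=1/2$, if $\mu$ is close to one and $n_1$ is large.

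Suppose that the essential spectral radius of $\cL_S$ on $\cB$ is smaller than $1/2$. Then there are finite rank operators $K_n$ with $\|\cL_S^n-K_n\|_\cB\le\Const2^{-n}$. The functions $u_k=k^{-s}e^{2\pi ikt}$, $k\ge1$, are bounded in $\cC^{r-1}$, hence in $\cB$. With $w_n(z)=\sum_{j<n}w(3^jz)$,
\[
\cL_S^nu_k=a_{n,k}(x)\,u_k,\qquad a_{n,k}(x)=3^{-n}\sum_{3^nz=x}e^{-2\pi ikw_n(z)}.
\]
Fix $n$. The Ces\`aro means in $k$ of $|a_{n,k}(x)|^2$ converge to $9^{-n}$ times the number of pairs $(z,z')$ of preimages of $x$ with $w_n(z)-w_n(z')\in\bZ$. The diagonal pairs show that this limit is at least $3^{-n}$. Since $\|\cL_S^nu_k\|_{\cH^s}\ge(2\pi)^s\|a_{n,k}\|_{L^2}$, we get $\|\cL_S^nu_k\|_{\cH^s}\ge3^{-n/2}$ for infinitely many $k$.

These functions are pairwise orthogonal in $\cH^s$. As $K_n$ has finite rank, two such indices $k\ne k'$ satisfy $\|K_n(u_k-u_{k'})\|_\cB\le2^{-n}$. Then
\[
3^{-n/2}\le\|\cL_S^n(u_k-u_{k'})\|_{\cH^s}\le\Const2^{-n},
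\]
which is false for large $n$.

\begin{thebibliography}{99}
\bibitem{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000).
\bibitem{AGT} A. Avila, S. Gou\"ezel, M. Tsujii, \emph{Smoothness of solenoidal attractors}, Discrete Contin. Dyn. Syst. 15 (2006).
\bibitem{BV} C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly contracting}, Israel J. Math. 115 (2000).
\bibitem{BE} O. Butterley, P. Eslami, \emph{Exponential mixing for skew products with discontinuities}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{CF} R. Castorrini, K. Fernando, \emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.
\bibitem{CL} R. Castorrini, C. Liverani, \emph{Quantitative statistical properties of two-dimensional partially hyperbolic systems}, Adv. Math. 409 (2022), 108625; arXiv:2007.05602.
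\bibitem{F} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity 24 (2011).
\bibitem{G} L. G\aa rding, \emph{Dirichlet's problem for linear elliptic partial differential equations}, Math. Scand. 1 (1953).
\bibitem{GL} S. Gou\"ezel, C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).
\bibitem{KS} K. Krzy\.zewski, W. Szlenk, \emph{On invariant measures for expanding differentiable mappings}, Studia Math. 33 (1969).
\bibitem{Liu} P.-D. Liu, \emph{Pesin's entropy formula for endomorphisms}, Nagoya Math. J. 150 (1998).
\bibitem{N} R. D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. 37 (1970).
\bibitem{QZ} M. Qian, S. Zhu, \emph{SRB measures and Pesin's entropy formula for endomorphisms}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{T05} M. Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, Acta Math. 194 (2005).
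\bibitem{T08} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems 28 (2008).
\bibitem{T22} M. Tsujii, \emph{Virtually expanding dynamics}, arXiv:2203.16103.
\end{thebibliography}
\end{document}
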